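# All Planar 𝒩 = 4 SYM Integrands from the Four-Point Correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heslop and Tran conjectured that the four-point stress-tensor correlator of planar 𝒩 = 4 super Yang–Mills determines every amplitude integrand. The evidence beyond five points has been numerical. Starting from the correlator/amplitude duality and standard properties of the integrand, we derive a linear formula for the $n$-point N$^k$MHV $\ell$-loop integrand in terms of the correlator, for all $n$, $k$ and $\ell$. It needs no ansatz or Yangian symmetry and leaves no sign undetermined. We also show that the duality has a unique planar, local, parity-invariant solution up to constant signs. The sharp form of the conjecture, that one extra loop of the correlator always suffices, fails for every $n\ge8$ in the full basis of planar dual conformal integrands. The number of extra loops needed for uniqueness grows quadratically with $n$.

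## 1 Introduction

The integrand $\mathcal F^{(\ell)}$ of the four-point stress-tensor correlator in planar 𝒩 = 4 SYM is symmetric in all of its $4+\ell$ points [1]. This has allowed its determination to ten [2], twelve [3] and thirteen [4] loops. When $n$ of the points form a light-like polygon, the correlator/amplitude duality [5] gives

$$
H_n^{(\ell)}\equiv\lim_{n\text{-gon}}\xi^{(n)}\mathcal F^{(\ell+n-4)}
=\frac12\sum_{j=0}^{\ell}\sum_{k=0}^{n-4}\frac{\mathcal A^{(j)}_{n;k}\,\mathcal A^{(\ell-j)}_{n;n-4-k}}{\mathcal A^{(0)}_{n;n-4}},
\qquad \xi^{(n)}=\prod_{a=1}^n x^2_{a\,a+1}x^2_{a\,a+2}.
\tag{1.1}
$$

Here $\mathcal A^{(\ell)}_{n;k}$ is the N$^k$MHV integrand divided by the MHV tree. We call (1.1) the duality at order $\ell$.

At four and five points the individual amplitudes can be read off from this sum [1, 6]. Heslop and Tran [7] conjectured that they can always be recovered, up to signs, from an ansatz

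$$
\mathcal A^{(\ell)}_{n;k}=\sum_{ij}\alpha_{ij}\,R_{k;i}\,\mathcal I^{(\ell)}_j .
\tag{1.2}
$$

The $\alpha_{ij}$ are constants, the $R_{k;i}$ are Yangian invariants, and the $\mathcal I_j$ are planar dual conformal integrands built from the $x_{ab}^2$ and the six-dimensional $\varepsilon$-tensor. In its sharp form, their conjecture says that the duality through order $\ell+1$ fixes the $\ell$-loop integrand. They tested it at six and seven points, up to the parity-even part at two loops.

The furthest extension is due to Dian [8], who performed the extraction numerically up to ten points, at tree level and one loop. He used cuts of the next order to avoid a two-loop ansatz. In related work, Dian and Heslop [9] described the separate tree-level products in (1.1) by pairs of on-shell diagrams. Corradini and Henn [10] fixed the MHV and NMHV integrands with $n+\ell\le9$, and some beyond, from soft and collinear limits without the correlator.

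We obtain three results that hold for unbounded multiplicity and loop order.

**Result 1 (extraction).** *For all $n\ge4$, $0\le k\le n-4$ and $\ell\ge0$, the integrand $\mathcal A^{(\ell)}_{n;k}$ is given by an explicit sequence of limits and residues, (4.2), of the single function $\mathcal F^{(\ell+n-4+(k+1)(n-k-3))}$.*

**Result 2 (uniqueness).** *Let $n\ge5$ and $N=n(n-1)$. Let $\mathcal B$ be a planar candidate for the $n$-point integrands that satisfies the duality through order $L+2N$.*

*(a) Then $\mathcal B^{(\ell)}=O\mathcal A^{(\ell)}$ for all $\ell\le L$. Here $O$ is a linear map on supersymmetric invariants which preserves the product in (1.1) and is independent of $\ell$ and of the loop points.*

*(b) If also $L>N$ and $\mathcal B$ is local and parity invariant, then $O$ is a constant sign $c_k=c_{n-4-k}$ in each helicity sector.*

The terms "planar" and "local" are defined in section 5.1.

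**Result 3 (extra loops are necessary).** *Let $n\ge8$. In each case below there is, for infinitely many $\ell$, a non-zero $\ell$-loop term $\delta$ such that $\mathcal A+\delta$ satisfies the duality through order $\ell+r$. The term is planar, local, cyclic and parity invariant.*

*(a) $r=1$, or $(n+r)^{4r}<2^{n-4}$. In these cases $\delta$ has the form (1.2).*

*(b) $r<\lfloor n/4\rfloor^2-(n-2)/2$.*

As in [7], the duality is an input. We also use the standard properties of the planar integrand stated in section 2.

The main tool is the rung rule [11], in the form of a BCFW bridge [12]. Its counterpart for the correlator is the square rule of [2]. The new observation is that a suitably ordered chain of such cuts acts on only one factor of (1.1). That factor can be reduced to a Grassmann delta function, which then measures the other.

After reviewing the ingredients, we work through a five-point example. Sections 4, 5 and 6 derive the three results in turn.

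## 2 Review of the Ingredients

### 2.1 Supersymmetric Invariants

We use momentum supertwistors $\mathcal Z_i=(Z_i,\chi_i)$. The corner $x_i$ of the polygon is the line $Z_{i-1}\wedge Z_i$, and $x_{ab}^2$ denotes the four-bracket of two lines.

Let $K_Z=\{c\in\mathbb C^n:\sum_i c_iZ_i=0\}$. Supersymmetry and R-symmetry place the amplitude in the space $V=\bigoplus_{k=0}^{n-4}V_k$ of $SU(4)$ singlets built from the $c\cdot\chi$ with $c\in K_Z$. The part $V_k$ has Grassmann degree $4k$. It is the irreducible representation of $GL(K_Z)$ with a rectangular $k\times4$ Young diagram [15]. In particular it is spanned by the functions $\delta^{4k}(C\chi)$, for $k$-planes $C\subset K_Z$.

For generic $Z$ we may use supersymmetry to set $\chi_{n-3}=\dots=\chi_n=0$. In this gauge the anti-MHV tree is

$$
\mathcal A^{(0)}_{n;n-4}=\frac{\langle n{-}3\;n{-}2\;n{-}1\;n\rangle^4}{\Pi(Z)}\prod_{a=1}^{n-4}\chi_a^4,
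\qquad \Pi(Z)=\prod_{a=1}^n\langle a\;a{+}1\;a{+}2\;a{+}3\rangle .
\tag{2.1}
$$

For $u,v\in V$, let $u\circ v$ be the top-degree part of $uv$ divided by (2.1). This pairing is symmetric and non-degenerate, being the Berezin pairing restricted to singlets.

### 2.2 Integrands and the Duality

Write $\mathcal A$ for the sequence of integrands $\mathcal A^{(\ell)}=\sum_k\mathcal A^{(\ell)}_{n;k}$. Each is symmetric in its loop points $z_1,\dots,z_\ell$, has weight $-4$ in each of them, and has weight zero in each $\mathcal Z_i$. When pairing two sequences we sum over all ways of dividing the loop points between them. The duality then reads

$$
H_n=\tfrac12\,\mathcal A\circ\mathcal A .
\tag{2.2}
$$

Call a sequence *attached* to a polygon if it has the following two properties.

1. Its only poles in the loop points are simple ones, where a loop point is null separated from a corner of that polygon or from another loop point.
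2. When all $\ell\ge1$ loop points approach one generic point at rate $\epsilon$, it is $o(\epsilon^{-4\ell})$.

The amplitude is attached to its own polygon. Property 2 expresses the absence of vacuum diagrams. The integrand is the connected correlator of a Wilson loop with $\ell$ Lagrangians [18]. In their operator product the power $\epsilon^{-4\ell}$ belongs to the identity, which contributes only to the disconnected part. Result 1 does not use property 2.

### 2.3 Three Cuts

Consider a generic $m$-gon and the shift

$$
\mathcal Z_i\to\mathcal Z_i+w\,\mathcal Z_{i+1}.
\tag{2.3}
$$

It moves only the corner $x_i$, to $y(w)=Z_{i-1}\wedge(Z_i+wZ_{i+1})$. We single out one loop point $y$ and define

$$
\mathsf R_if=\lim_{y\to y(w)}\frac{x^2_{y\,i-1}\,x^2_{y\,i}\,x^2_{y\,i+1}}{x^2_{i-1\,i+1}}\;f .
\tag{2.4}
$$

For $w\neq0$ the three factors in the numerator, together with $w$, are local co-ordinates for $y$. We send the three factors to zero one at a time. If $f$ is attached to the polygon, the order does not matter.

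On this cut the integrand factorises into two three-point amplitudes of opposite chirality and an $m$-point integrand. Three-point amplitudes have no loop corrections, so the last factor carries all remaining loops. The two three-point amplitudes form a BCFW bridge [12]. After division by the MHV tree, the bridge gives $dw/w$ times the shift (2.3). The Jacobian of the three residues in $y$ supplies the same $dw/w$, so

$$
\mathsf R_i\,\mathcal A_m=\mathcal A_m(\dots,\mathcal Z_i+w\mathcal Z_{i+1},\dots).
\tag{2.5}
$$

The normalisation is that of the box $\mathcal A_4^{(1)}=x_{13}^2x_{24}^2/(x_{1y}^2x_{2y}^2x_{3y}^2x_{4y}^2)$, whose cut is $1$.

Two further operations fix $w$:

$$
\mathsf S_if=\lim_{w\to\infty}\mathsf R_if,\qquad
\mathsf Tf=-\mathop{\rm Res}_{w=w_*}\frac{\mathsf R_1f}{w},\qquad
w_*=-\frac{\langle m{-}2\;m{-}1\;m\;1\rangle}{\langle m{-}2\;m{-}1\;m\;2\rangle}.
\tag{2.6}
$$

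They select two terms of the all-loop BCFW recursion [13], the boundary term and the three-point factorisation term:

$$
\mathsf S_i\,\mathcal A_m=\mathcal A_{m-1}(\dots,\mathcal Z_{i-1},\mathcal Z_{i+1},\dots),
\tag{2.7}
$$

$$
\mathsf T\,\mathcal A_m=[m{-}2\;m{-}1\;m\;1\;2]\;\mathcal A_{m-1}(\hat 1,2,\dots,m{-}2,I)\qquad(m\ge5).
\tag{2.8}
$$

Here $\hat1=(12)\cap(m{-}2\;m{-}1\;m)$ and $I=(m{-}2\;m{-}1)\cap(m\,1\,2)$. Also $\mathcal A_3=1$, with no loop terms. Each of $\mathsf R$, $\mathsf S$ and $\mathsf T$ uses up one loop point, which becomes a corner of the new polygon.

### 2.4 Cutting One Factor

Let $f$ and $g$ be attached to polygons $P$ and $P'$, and let $\mathsf R_i$ refer to $P$.

If $P=P'$ and $f=g$, the point $y$ can lie in either factor, and

$$
\mathsf R_i\big(\tfrac12 f\circ f\big)=(\mathsf R_if)\circ f .
\tag{2.9}
$$

Suppose instead that one of the corners $x_{i-1},x_i,x_{i+1}$ of $P$ is not a corner of $P'$. We then always take the light-like limit to that corner first. Terms with $y$ in $g$ have no pole there and drop out, so

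$$
\mathsf R_i(f\circ g)=(\mathsf R_if)\circ g .
\tag{2.10}
$$

The second factor is independent of $w$, so both identities also hold for $\mathsf S_i$ and $\mathsf T$.

## 3 Five-Point Integrands

We first show how a single cut produces a chiral integrand from the parity-even correlator. Abbreviate $(ab)=x_{ab}^2$ and $(z|ab\cdots)=(za)(zb)\cdots$.

The function $\mathcal F^{(3)}$ is the sum over labellings of the pentagonal bipyramid, with a numerator joining its two apexes. Ten labellings contain the cycle $12345$ and join $y$ to $5$, $1$ and $2$. They give

$$
\mathsf R_1H_5^{(2)}=(13)(14)(24)(35)\,\big[\,t+t|_{1\leftrightarrow y}\big],
$$

$$
\begin{aligned}
t={}&\frac{(yz)}{(y3)(y4)(z|12345)}+\frac{(13)}{(y3)(35)(14)(z|1234)}+\frac{(25)}{(y3)(35)(24)(z|1245)}\\
&+\frac{(14)}{(y4)(24)(13)(z|1345)}+\frac{(25)}{(y4)(24)(35)(z|1235)} .
\end{aligned}
$$

Here $y=x_1+wY$ with $Y=Z_5\wedge Z_2$. Thus $(y3)=(13)$, while $(y4)$ and $(yz)$ grow linearly in $w$. Four terms survive as $w\to\infty$:

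$$
\mathsf S_1H_5^{(2)}=\frac{(35)(Y4)}{(z|Y345)}+\left[\frac{(14)(24)(35)\,(Yz)}{(Y4)\,(z|12345)}+\frac{(13)(24)}{(z|1234)}+\frac{(14)(25)}{(z|1245)}\right].
\tag{3.1}
$$

By (2.7) and (2.9), this should equal $\mathcal A_4^{(1)}(2,3,4,5)+\mathcal A^{(1)}_{5;1}/\mathcal A^{(0)}_{5;1}$. The first term is indeed the box. The square bracket is the one-loop anti-MHV integrand, written as a chiral pentagon plus two boxes. Its quadruple cuts vanish on all five lines $z=Z_i\wedge Z_{i+2}$, as they must.

The sign of the parity-odd part, left open in [7], is fixed here because the cut is itself chiral.

## 4 $n$-Point Integrands

### 4.1 The Formula

Put $p=n-4-k$. We apply the following operations to $H_n$, in the order listed. Each refers to the polygon left by the previous one, with its twistors renumbered consecutively.

1. Perform the *sweep* $\mathsf R_1,\mathsf R_2,\dots,\mathsf R_p,\mathsf S_{p+1}$ a total of $k$ times, with a new parameter for every $\mathsf R$.
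2. Apply $\mathsf T$ a total of $p$ times.
3. Apply $\mathsf S_1$.

Call the composite $\mathsf E_{n,k}$. It depends on $kp$ parameters $w$ and uses $(k+1)(p+1)=(k+1)(n-k-3)$ loop points.

After step 1 the polygon has $m=p+4$ twistors,

$$
\mathcal Z'=(\mathcal Z_1',\dots,\mathcal Z_p',\mathcal Z_{n-3},\dots,\mathcal Z_n),\qquad
\mathcal Z'_a=\sum_{b=1}^{n-4}G_{ab}(w)\,\mathcal Z_b .
\tag{4.1}
$$

Write $G=(G_1|G_2)$, where the $p\times p$ block $G_1$ is triangular with unit diagonal. Define the $k\times(n-4)$ matrix

$$
D(w)=\big(-(G_1^{-1}G_2)^T\,\big|\,1_k\big),\qquad GD^T=0 .
$$

For $u\in V_k$ in the gauge of section 2.1, let $u[D]$ be the coefficient of $\eta_1^4\cdots\eta_k^4$ after substituting $\chi_b=\sum_\alpha\eta_\alpha D_{\alpha b}$. This is the bosonised form of $u$, normalised as in [8]. The extraction formula is

$$
\boxed{\;\mathcal A^{(\ell)}_{n;k}[D(w)]=\frac{\Pi(Z')}{\Pi(Z)}\;\mathsf E_{n,k}\lim_{n\text{-gon}}\xi^{(n)}\mathcal F^{(\ell+n-4+(k+1)(n-k-3))}\;}
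\tag{4.2}
$$

### 4.2 Derivation

The first operation cancels the $\tfrac12$ in (2.2), by (2.9). To use (2.10) for each later operation, we must find among its three corners one that is *new*, meaning not a corner of the original polygon.

- At position $i\ge2$ in a sweep, $x_{i-1}$ has just been moved by a free parameter, so it is new.
- After any sweep, $x_1$ is new. For $p\ge1$ it depends on a free parameter. For $p=0$ it equals $Z_n\wedge Z_{s+1}$ after $s$ sweeps, with $2\le s+1\le n-3$.
- After the $j$-th application of $\mathsf T$, the corner $x_1$ is the intersection of the planes $(m\,1\,2)$ and $(m{-}j{-}1\;\,m{-}j\;\,m{-}j{+}1)$ of $Z'$. Being new is an open condition, so it suffices to check it with all $w=0$. Then $Z'$ is a subset of the original twistors, and for $j\le m-4$ the two triples share at most one of them. Hence no line $Z_{a-1}\wedge Z_a$ lies in both planes.

This covers every operation after the first. The intermediate polygons are generic, because a generic polygon can be reached by each operation. So (2.5), (2.7) and (2.8) apply throughout, and they act on the first factor only.

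Step 1 turns that factor into $\mathcal A_m(\mathcal Z')$. Step 2 turns it into a product of $p$ R-invariants times a four-point integrand. Step 3 replaces the four-point integrand by $\mathcal A_3=1$, which forces all $\ell$ uncut loop points into the second factor.

The product of R-invariants is the anti-MHV tree of $\mathcal Z'$, because (2.8) is the only term of the tree recursion that reaches degree $m-4$. This tree has degree $p$, so it pairs only with degree $k$:

$$
(\mathsf E_{n,k}H_n)^{(\ell)}=\mathcal A^{(0)}_{m;m-4}(\mathcal Z')\circ\mathcal A^{(\ell)}_{n;k}(\mathcal Z).
\tag{4.3}
$$

Both polygons end in the same four twistors, so (2.1) applies to both in the same gauge. Since $\det G_1=1$, every $u\in V_k$ obeys

$$
\delta^{4p}(G\chi)\,u=u[D]\prod_{a=1}^{n-4}\chi_a^4 .
$$

The right-hand side of (4.3) is therefore $\mathcal A^{(\ell)}_{n;k}[D]\,\Pi(Z)/\Pi(Z')$. This proves (4.2).

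### 4.3 Recovering All Components

It remains to show that $D(w)$ is a generic $k$-plane. A generic $p$-plane in $\mathbb C^{p+k}$ is annihilated by one covector $c$, up to scale, supported on the first $p+1$ co-ordinates. None of these $p+1$ entries vanishes. The first sweep, with $w_a=-c_a/c_{a+1}$, produces a basis of the hyperplane $\ker c$. The plane is generic inside this hyperplane, so we can repeat the argument. After $k$ sweeps it is the row space of $G$. Hence $G$, and with it $D$, is generic.

Thus (4.2) gives $u[D]$ for all $D$, as a quartic polynomial in the maximal minors of $D$. The superfunction is recovered by

$$
u=\dim V_k\int_{{\rm Gr}(k,n-4)}d\mu(D)\;\frac{u[D]\;\delta^{4k}(\bar D\chi)}{\det(\bar DD^T)^4},
\tag{4.4}
$$

where $d\mu$ is the $U(n-4)$-invariant probability measure. To see this, note that the integral defines an operator on the irreducible space $V_k$ which commutes with $U(n-4)$. Its trace is one, since $\delta^{4k}(\bar D\chi)[D]=\det(\bar DD^T)^4$. Schur's lemma gives (4.4) and completes Result 1.

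## 5 Uniqueness

Result 1 uses the factorisation of the true amplitude. The question posed in [7] is whether anything else solves the duality. We now answer it without imposing (2.5), (2.7) or (2.8) on the unknown.

### 5.1 Planar and Local Candidates

A *candidate* is a sequence $\mathcal B^{(\ell)}$ of rational, dual conformal, $V$-valued functions with the weights and loop symmetry of section 2.2. For a finite string $\gamma$ of cuts $\mathsf R_i$, possibly empty, let $\mathcal B_\gamma$ be the result of applying them. Let $\mathcal Z_\gamma$ be the shifted polygon.

- $\mathcal B$ is *planar* if every $\mathcal B_\gamma$ is attached to $Z_\gamma$. This says that a corner enclosed by a cut has no further propagators to loop points.
- A planar $\mathcal B$ is *local* if the only other poles of $\mathcal B_\gamma$ are at the $x_{ab}^2$ of $Z_\gamma$ and at the denominators introduced by (2.4).

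Both conditions are linear. The amplitude satisfies them, since $\mathcal A_\gamma=\mathcal A(\mathcal Z_\gamma)$ by (2.5). Appendix A verifies them for sums of planar graphs.

From now on $\gamma$ is the string $\mathsf R_1,\dots,\mathsf R_n$ repeated $n-1$ times. It has length $N$, and we denote its parameters collectively by $w$.

### 5.2 Two Lemmas

**Lemma 1.** *For generic $Z$, the vectors $a(w)=\mathcal A^{(0)}(\mathcal Z_\gamma(w))$ span $V$.*

*Proof.* The string $\gamma$ contains a reduced word for the longest permutation in $S_n$. Setting the other parameters to zero gives a dense set of unit triangular transformations $\mathcal Z_a\to\sum_{b\ge a}g_{ab}\mathcal Z_b$. Rescalings act trivially on $\mathcal A$. By continuity the span contains $\mathcal A^{(0)}(g\mathcal Z)$ for every invertible triangular $g$ at which this is finite.

Let any invertible triangular $h$ act on the first $n-4$ supertwistors. Add multiples of the last four so as to restore the bosonic twistors. In our gauge, this shows that the span contains $\mathcal A^{(0)}(Z,h\chi)$.

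The coefficient of $\chi_1^4\cdots\chi_k^4$ in $\mathcal A^{(0)}$ is non-zero, since (2.7) reduces it to that of the $(k+4)$-point anti-MHV tree. Diagonal matrices $h$ isolate this monomial by its weight. Its images under triangular $h$ are the $\delta^{4k}(C\chi)$ for a dense set of planes $C$, and these span $V_k$. ∎

**Lemma 2.** *A function of $\ell\ge1$ loop points, of weight $-4$ in each, vanishes if it is attached to two polygons with no common corner.*

*Proof.* Its only poles are between loop points. It is therefore a finite sum of terms of definite degree $d$ under $z_a\to\epsilon z_a$. Choose a conformal frame in which $0$ and $\infty$ are generic points. Property 2 at the origin requires $d>-4\ell$. Inversion sends $d$ to $-8\ell-d$, so property 2 at infinity requires $d<-4\ell$. No term survives. ∎

### 5.3 Tree Level

Suppose $\mathcal B\circ\mathcal B=\mathcal A\circ\mathcal A$ through order $L+2N$, and apply $\gamma$ to both sides. Every cut after the first involves the corner just moved, so (2.9) and (2.10) give

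$$
\mathcal B_\gamma(w)\circ\mathcal B=\mathcal A_\gamma(w)\circ\mathcal A\qquad\text{through order }L+N .
\tag{5.1}
$$

Every corner of $Z_\gamma(w)$ depends on $w$. We may therefore apply $\gamma$ to the second factor, with independent parameters $w'$, and obtain

$$
\mathcal B_\gamma(w)\circ\mathcal B_\gamma(w')=\mathcal A_\gamma(w)\circ\mathcal A_\gamma(w')\qquad\text{through order }L .
\tag{5.2}
$$

Let $b(w)=\mathcal B_\gamma^{(0)}(w)$. At order zero, (5.2) says $b(w)\circ b(w')=a(w)\circ a(w')$.

By Lemma 1 we can choose generic values $w_i$ and $w'_j$ for which the $a(w_i)$ and the $a(w_j')$ are bases of $V$. Their matrix of pairings is invertible, so the $b(w_j')$ also form a basis. Define $O$ by

$$
(Ov)\circ b(w_j')=v\circ a(w_j')\quad\text{for all }j .
$$

Then $b(w)=O\,a(w)$ for all $w$, and hence $O$ preserves the pairing. It is rational in $Z$. It is also unique, so it commutes with dual conformal transformations and with rescalings of the $\mathcal Z_i$.

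### 5.4 All Loops

Set $\Delta(w)=O^{-1}\mathcal B_\gamma(w)-\mathcal A_\gamma(w)$. This is attached to $Z_\gamma(w)$ and vanishes at order zero. Suppose it vanishes below order $\ell\le L$. Then (5.2) at order $\ell$ reads

$$
\Delta^{(\ell)}(w)\circ a(w')=-\,a(w)\circ\Delta^{(\ell)}(w').
$$

The two sides are attached to polygons with no common corner, so both vanish by Lemma 2. Lemma 1 then gives $\Delta^{(\ell)}=0$. By induction, $\Delta$ vanishes through order $L$.

Equation (5.1) now becomes $\mathcal A_\gamma(w)\circ(O^{-1}\mathcal B-\mathcal A)=0$ through order $L$. A first non-zero term of $O^{-1}\mathcal B-\mathcal A$ in this range would be orthogonal to every $a(w)$, contradicting Lemma 1. This proves Result 2(a).

Conversely, any such $O$ gives a planar solution. The two ambiguities found in [7] are examples. One is a sign on $V_k$ and $V_{n-4-k}$. The other is the exchange $1\leftrightarrow\mathcal A^{(0)}_{n;n-4}$.

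### 5.5 Locality and Parity

Now assume the hypotheses of Result 2(b). We regard $V$ as a vector bundle over the $4\times n$ matrices $Z$ of rank four.

**$O$ has no poles.** Let $\Sigma$ be an irreducible hypersurface of such matrices. We claim that there is a cut $\mathsf R_j$ whose shift does not preserve $\Sigma$ and whose denominator $\langle j{-}2\;j{-}1\;j\;j{+}1\rangle$ does not vanish identically on $\Sigma$.

If $\Sigma$ is given by $\langle i{-}3\;i{-}2\;i{-}1\;i\rangle=0$, take $j=i$. Otherwise take any shift that moves $\Sigma$. One exists, because the shifts generate $SL(n)$, which is transitive on rank-four matrices for $n\ge5$.

Let $\tilde\gamma$ be $\mathsf R_j$ followed by $\gamma$. Since $L>N$, part (a) gives

$$
\mathcal B^{(0)}_{\tilde\gamma}=O\,\mathcal A^{(0)}(\mathcal Z_{\tilde\gamma}).
$$

The first shift carries a generic point of $\Sigma$ to a generic polygon. At such a point the vectors $\mathcal A^{(0)}(\mathcal Z_{\tilde\gamma})$ are therefore finite, and they span $V$ by Lemma 1. The left-hand side is finite by locality. So $O$ has no pole on any $\Sigma$, and is regular on all rank-four matrices.

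**$O$ is triangular with constant diagonal.** Fix a $k$-plane $C\subset\mathbb C^n$ with $k\le n-5$. The matrices $Z$ with $C\subset K_Z$ form a linear space. Within it, those of rank below four have codimension $n-k-3\ge2$. Hence $O(Z)\,\delta^{4k}(C\chi)$ is polynomial on this space.

By homogeneity, its part in $V_{k'}$ has degree $4(k-k')$ in $Z$. It therefore vanishes for $k'>k$. For $k'=k$ it is independent of $Z$. It can then involve only those $c\cdot\chi$ with $c\in\bigcap_ZK_Z=C$, so it is a multiple of $\delta^{4k}(C\chi)$.

Thus $O$ never raises the degree, and every $\delta^{4k}(C\chi)$ is an eigenvector of its diagonal block. At fixed $Z$ the eigenvalue is continuous in $C$ and takes finitely many values. The block is therefore a scalar $c_k(Z)$. This also holds for $k=n-4$, where $V_k$ is one-dimensional. Each $c_k$ is regular and of degree zero in $Z$, hence constant.

**Parity.** Parity fixes $\mathcal A$ and $\mathcal B$, and the values of $\mathcal A^{(N)}$ span $V$ by Lemma 1. So parity commutes with $O$. It exchanges $V_k$ with $V_{n-4-k}$, so $O$ cannot lower the degree either, and $c_k=c_{n-4-k}$. Preservation of the pairing gives $c_kc_{n-4-k}=1$. Hence $c_k=\pm1$, which proves Result 2(b).

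## 6 The Number of Extra Loops

### 6.1 Constructing Ambiguities

Let $\mathbb K$ be the field of weightless dual conformal rational functions of $Z$. Suppose a non-zero weightless dual conformal $v(Z)\in V$ satisfies

$$
v\circ\mathcal A^{(j)}=0\qquad\text{for all }j\le r\text{ and all loop points}.
\tag{6.1}
$$

These are linear equations over $\mathbb K$. We turn any such $v$ into an ambiguity.

First, we may take $v$ to be cyclic and parity invariant. The finite group generated by these symmetries preserves (6.1), and for $n\ge8$ it acts faithfully on $\mathbb K$. Distinct field automorphisms are linearly independent, so the group average of $qv$ is non-zero for some $q\in\mathbb K$.

Next we clear denominators. The $x_{ab}^2$ and the $\varepsilon$-contractions separate generic conformal orbits, so every element of $\mathbb K$ is a ratio of polynomials in them. The poles of $v$ lie on conformally invariant hypersurfaces, and so can be cleared by such a polynomial $Q$. Replace $Q$ by the square of the product of its images under the group, and multiply by a power of $\prod_ax_{a\,a+2}^2$. Then $Q$ is invariant and has weight $2d$ at every corner, for any sufficiently large $d$.

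Finally, draw $d$ parallel strands from $x_i$ to $x_{i+2}$ for each $i$, inside the polygon. Neighbouring bundles cross in a $d\times d$ grid. Put a loop point at each crossing and a propagator on each segment. The result is a planar graph with $nd^2$ four-valent loop points and $2d$ propagators at each corner. Let $J_d$ be the product of its propagators, summed over loop labellings, and set

$$
\delta=v\,Q\,J_d,\qquad \ell=nd^2 .
\tag{6.2}
$$

This is non-zero, dual conformal, cyclic and parity invariant. It is planar and local by Appendix A. By (6.1), $\delta\circ\mathcal A$ vanishes through order $\ell+r$, while $\delta\circ\delta$ appears only at order $2\ell$. So for $\ell>r$, the sequence $\mathcal A+\delta$ satisfies the duality through order $\ell+r$.

If $v$ is a $\mathbb K$-linear combination of rational Yangian invariants, so is its group average. We then let $Q$ clear the denominators of the coefficients as well, and $\delta$ has the form (1.2).

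It remains to find solutions of (6.1).

### 6.2 One Extra Loop

The numerator of $\mathcal A^{(1)}$ has degree $n-4$ in a null six-vector. Such polynomials form a space of dimension $\binom n4+\binom{n-1}4$. By (2.5) at $w\to0$, the condition with $j=r$ in (6.1) implies those with $j<r$. For $r=1$ there are therefore at most $\binom n4+\binom{n-1}4$ conditions.

We now count rational Yangian invariants that are independent over $\mathbb K$. Put $\nu=n-4\ge4$, so that the degrees $k=0,1,2,\nu-1,\nu$ are distinct.

- Degrees $0$ and $\nu$ give one each.
- In degree $1$, the $\binom{n-1}4$ invariants $[a\,b\,c\,d\,n]$ are independent, since a monomial containing each of $\chi_a,\chi_b,\chi_c,\chi_d$ occurs in only one of them. Their parity conjugates give the same number in degree $\nu-1$.
- For degree $2$, take $a<b<c\le\nu$ together with the last four twistors. The 15 conjugate R-invariants of this heptagon span its $V_2$. In our gauge, a weight basis consists of three monomials of the type $\chi_a^4\chi_b^4$ and twelve elements involving all of $\chi_a,\chi_b,\chi_c$. Varying the triple gives $\binom\nu2+12\binom\nu3$ independent invariants.

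The total exceeds the number of conditions by at least

$$
11\binom\nu3+2-(\nu+1)^2>0 .
$$

At eight points, for example, there are at least 126 invariants and at most 105 conditions. So $v$ exists for $r=1$.

For general $r$, the numerator of $\mathcal A^{(r)}$ has degree $n+r-5$ in each loop point. This gives at most $(n+r)^{4r}$ conditions. The anti-MHV trees of the sub-polygons containing the last four twistors give $2^{n-4}$ independent invariants, by (2.1). This proves Result 3(a).

These ambiguities occur at high loop order, so they do not conflict with the computations of [7, 8]. They belong to the full basis of planar dual conformal integrands. A smaller basis, such as the prescriptive one used at two loops in [7], may exclude them, but that choice is then an additional input.

### 6.3 A Quadratic Bound

Certain scalar components first appear at high loop order, as fishnet diagrams [17]. Let $a=\lfloor n/4\rfloor$, and let $\phi_1,\phi_2$ be two of the three complex scalars. Consider the colour-ordered component

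$$
\big(\phi_1^{\,a},\ \phi_2^{\,a},\ \bar\phi_1^{\,a},\ \bar\phi_2^{\,a},\ (g^+)^{\,n-4a}\big).
\tag{6.3}
$$

Under the two corresponding R-charges, bosons carry $(0,0)$, $(\pm1,0)$ or $(0,\pm1)$. Fermions carry $(\pm\frac12,\pm\frac12)$.

Assign a point of the charge plane to each region of a planar Feynman diagram, so that adjacent regions differ by the charge flowing between them. The external regions trace a square of area $a^2$. This area is the sum of the signed areas of the closed paths around the vertices. A cubic vertex contributes at most $\frac12$, and a quartic vertex at most $1$. For a $j$-loop diagram with $n_3$ cubic and $n_4$ quartic vertices,

$$
a^2\le\tfrac12(n_3+2n_4)=\tfrac12(n-2)+j .
$$

For smaller $j$ there is no planar diagram, and the component (6.3) of the integrand vanishes.

This component is nevertheless a non-zero linear functional on $V$. After multiplication by the MHV tree, $V$ contains $\delta^{8a}(\hat C\eta)$ for every $2a$-plane $\hat C$ with $\lambda\subset\hat C\subset\tilde\lambda^\perp$, where $\eta$ now denotes the on-shell Grassmann variables. The component (6.3) of this element is a product of four maximal minors of $\hat C$, which is generically non-zero.

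So for $r<a^2-(n-2)/2$, the values of $\mathcal A^{(0)},\dots,\mathcal A^{(r)}$ span a proper subspace of $V$. Equation (6.1) then has a non-zero solution, which proves Result 3(b).

## 7 Conclusions

Given the duality, the four-point correlator contains every planar amplitude integrand, and (4.2) extracts each one linearly. For example, the thirteen-loop correlator determines through (4.2) all six-point integrands to seven loops and all seven-point integrands to four loops. We have not carried out these evaluations.

Let $r(n)$ be the least $r$ such that, for all large $\ell$, the duality through order $\ell+r$ fixes the $\ell$-loop integrand up to signs among planar, local, parity-invariant candidates. For $n\ge8$, Results 2 and 3 give

$$
\max\Big(2,\ \lfloor n/4\rfloor^2-\tfrac{n-2}{2}\Big)\;\le\;r(n)\;\le\;2n(n-1).
$$

The number of extra loops is thus bounded independently of $\ell$, and grows quadratically with $n$.

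Two questions remain. We have not determined $r(n)$ exactly. Also, Result 2(b) uses the absence of spurious poles where [7] uses Yangian symmetry, in the spirit of the tree-level analysis of [16]. We have not classified the maps $O$ of Result 2(a) that respect (1.2) but violate locality.

## Appendix A: Sums of Planar Graphs

Consider a simple graph drawn in a disc, with boundary cycle $x_1,\dots,x_n$ and loop points inside. Associate to it a term with one propagator for each non-boundary edge, and a numerator polynomial in the loop points. Assume that:

- no triangle of the graph encloses a vertex;
- the term is $o(\epsilon^{-4s})$ when any $s$ loop points collide at a generic point.

Such a term is attached to its boundary polygon.

The cut $\mathsf R_i$ annihilates the term unless $y$ is joined to $x_{i-1}$, $x_i$ and $x_{i+1}$. In that case the two triangles so formed are empty, and $x_i$ has no other edge. Deleting $x_i$ leaves a graph of the same kind, whose boundary is the shifted polygon.

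The new numerator is the old one evaluated at $y(w)$, divided by $x^2_{i-1\,i+1}$. Specialising $y$ cannot lower its order of vanishing when other loop points collide, so the second assumption is inherited too.

By induction on the number of cuts, sums of such terms are planar in the sense of section 5.1. This holds with arbitrary rational dependence on the external data, for instance through Yangian invariants. The sums are local if the numerators are also polynomial in the $\mathcal Z_i$.

In the graph of $J_d$, every triangle is a face. If $s$ of its loop points collide and $e$ edges leave that set, four-valence gives the scaling $\epsilon^{-4s+e}$, with $e\ge1$. The numerator $vQ$ is polynomial. Hence (6.2) is planar and local.
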